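\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Strong Clustering of Passive Sliders on a KPZ Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-interacting particles that slide downhill on the single-step Kardar--Parisi--Zhang surface on a ring of $L$ sites. Equivalently, these are independent random walks driven by one totally asymmetric exclusion process. Based on simulations, Nagar, Barma and Majumdar predicted in 2005 that the steady state is \emph{strongly clustered}: single sites carry a positive fraction of all particles, and the pair correlation decays with exponent $3/2$ up to the scale of the system. We prove the first prediction, and the second in integrated form, whenever the particles are at least as fast as the surface. This includes the principal case of the simulations. Specifically, two particles are at distance at least $r$ with probability between $cr^{-1/2}$ and $Cr^{-1/2}$, uniformly for $1\le r\le cL$. For the upper bound we confine each particle between two second class particles that do not act on the surface. For the lower bound we show that two particles can be separated by a small hill, and estimate the survival of this hill using three ordered random walks and an induction over time scales.
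\end{abstract}

\section{Introduction}

\subsection{Motivation and model}
Particles carried by a compressible random flow can concentrate even when they do not interact and are subject to independent noise. A basic example is a passive scalar in a noisy Burgers fluid, or equivalently, particles sliding down a surface in the Kardar--Parisi--Zhang (KPZ) class. Without independent noise the particles merge in the valleys of the surface \cite{BP,Chin}. With such noise, clusters also break up, and the two effects balance in a nonequilibrium steady state. The problem of describing this state was posed by Drossel and Kardar \cite{DK}.

Nagar, Barma and Majumdar \cite{NBM,NMB} studied the following lattice version, which is the subject of this article. The surface has slopes $\pm1$ on a ring of $L$ sites, and every local hill turns into a valley at rate one. On it move $L$ independent \emph{sliders}, which step downhill and have no effect on the surface. With $n_x$ the number of sliders at $x$, their simulations indicated that the stationary correlation function $G(r,L)=\EE[n_0n_r]$ satisfies
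\begin{equation}\label{eq:pred}
G(0,L)\approx L,\qquad G(r,L)\approx L^{-1/2}\,Y(r/L),\qquad Y(y)\approx y^{-3/2}\ \text{ as } y\to0 .
\end{equation}
They called this the \emph{strong clustering state}. Further numerical evidence is given in \cite{SB}. To our knowledge, no part of \eqref{eq:pred} has been proved for this model.

\subsection{Questions and challenges}
Since $G(\cdot,L)$ is essentially $L$ times the law of the displacement between two sliders, \eqref{eq:pred} raises two questions. Does the distance between two sliders stay tight as $L\to\infty$? If so, is its tail of order $r^{-1/2}$?

The joint process is not reversible and no formula is known for its stationary law. It was noted in \cite{NMB,SB} that the exponent $3/2$ also appears in the exact solution of Derrida, Janowsky, Lebowitz and Speer \cite{DJLS} for two second class particles. As those authors point out, that is a different model, since second class particles alter the surrounding dynamics and exclude each other. Turning the analogy into a comparison meets two obstacles. On a ring, the natural comparison breaks down repeatedly, and the time needed to restore it contributes at the order $L^{-1/2}$ that we want to identify. Moreover, a comparison that keeps sliders together does not show that they ever move far apart. Separations of size $r$ are created at rate about $r^{-2}$ and last for a time about $r^{3/2}$, so a sharp lower bound requires control of the surface on a rare event.

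\subsection{Our contributions}
We assume throughout that sliders on a slope jump at least as fast as hills flip. In the notation of \cite{NMB} this is the regime $K=1$, $\omega\le1$, which contains their principal case $K=\omega=1$.
\begin{enumerate}
\item In Theorem \ref{thm:cluster} we show that one valley holds, on average, a fraction of the sliders that is bounded away from zero, and that the mean fraction at distance $r$ or more from it is $O(r^{-1/2})$.
\item In Theorem \ref{thm:tail} we determine the tail of the distance between two sliders up to constant factors, from the lattice scale to a fixed fraction of the ring.
\item In Corollary \ref{cor:G} we deduce the first relation in \eqref{eq:pred}, and the exponents $1/2$ and $3/2$ for sums of $G$ over windows $[r,Kr)$.
\end{enumerate}
We do not prove pointwise asymptotics for $G(r,L)$ or identify the function $Y$. Slower sliders, and sliders that may step uphill, are also not covered.

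\subsection{Other related works}
The closest rigorous results concern the continuum directed polymer. Its endpoint is localized \cite{DZ}, and the distance between two independent endpoints has a density with exponent $3/2$ \cite{DGL}. The polymer is a diffusion in a Burgers drift with specially matched coefficients (see \cite{GK}), and these results use its Gibbs structure, for which no counterpart is known for sliders. For random walks driven by conservative particle systems, the literature has mainly addressed the speed and Gaussian fluctuations of a single walk \cite{HS,CKR,CP}. Sliders with hard-core interaction \cite{DB} behave differently and are not considered here.

\subsection{Notation}
We write $\ZZ_L=\ZZ/L\ZZ$ and denote its graph distance by $\dist$. Integers are called \emph{sites} and half-integers \emph{edges}. Objects on the ring are lifted to $\ZZ$ when they are compared by inequalities. The letters $c,C$ denote positive constants that depend only on the parameters $\rho,\gamma,\kappa$ below and may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$. Throughout, $L$ is assumed to be sufficiently large.

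\section{Model Description}
Fix $\rho\in(0,1)$ and put $N=\lfloor\rho L\rfloor$ and $m=2\rho-1$. A \emph{surface} is a function $h:\ZZ\to\ZZ$ with $L$-periodic increments in $\{\pm1\}$, of which $N$ per period are positive. The edge $x+\frac12$ is \emph{up} or \emph{down} according to the sign of $h(x+1)-h(x)$. A site is a \emph{hill} if it is a local maximum, a \emph{valley} if it is a local minimum, and a \emph{slope} otherwise. Each hill is lowered by $2$, together with its translates by $L\ZZ$, at rate one. Reading up edges as particles, the increments of $h_t$ form the totally asymmetric simple exclusion process (TASEP) on the ring, whose stationary law is uniform. Laws of surfaces always refer to their increments.

Fix $\gamma\ge1$ and $\kappa>0$. Given the evolution of the surface, the sliders $X^1,\dots,X^n\in\ZZ_L$ move independently. A slider on a slope jumps to the lower neighbor at rate $\gamma$, a slider on a hill jumps to each neighbor at rate $\kappa$, and a slider in a valley does not move. The continuous-time form of the model in \cite{NMB,SB} has $\rho=\frac12$, $\gamma=1/\omega$, $\kappa=\gamma/2$ and $n=L$.

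We also follow a \emph{tagged valley} $Q$. When a hill adjacent to $Q$ flips, $Q$ moves to the new valley, and otherwise it stays in place. From any state one can reach a given surface with a single valley that contains all the sliders. Hence the finite chain $(h,Q,X^1,\dots,X^n)$ has a unique stationary law. Unless stated otherwise, $\PP$ refers to the stationary process.

\section{Main Results}
Our first result shows that the sliders gather at the tagged valley.

\begin{theorem}\label{thm:cluster}
For all $r\ge1$ and $1\le k\le n$,
\[
\PP\big(\dist(X^1,Q)\ge r\big)\le Cr^{-1/2},\qquad
\PP\big(X^1=\dots=X^k=Q\big)\ge\big(\rho(1-\rho)-CL^{-1/2}\big)^k .
\]
\end{theorem}

The proof attaches to each slider two marked edges that it cannot cross outwards, and that together evolve as two second class particles.

The next theorem, our main result, shows that the exponent is exact.

\begin{theorem}\label{thm:tail}
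There are $c,C\in(0,\infty)$ such that, for all $1\le r\le cL$,
\[
c\,r^{-1/2}\le\PP\big(\dist(X^1,X^2)\ge r\big)\le C\,r^{-1/2}.
\]
The upper bound holds for all $r\ge1$.
\end{theorem}

For the lower bound we use marked edges in the opposite order, so that they keep two sliders apart. In terms of occupation numbers we obtain the following.

\begin{corollary}\label{cor:G}
Let $n=L$. For every fixed integer $k\ge1$, $\EE[n_0^k]$ is of order $L^{k-1}$. In particular $G(0,L)\asymp L$. Moreover, there is $K>1$, independent of $L$, such that
\[
\sum_{r\le j<Kr}G(j,L)\asymp L\,r^{-1/2},\qquad 1\le r\le cL .
\]
\end{corollary}

\subsection{Organization}
Section \ref{sec:coupling} constructs the marks and records their stationary law. Section \ref{sec:paths} contains two lemmas on ordered lattice paths. Section \ref{sec:upper} proves Theorem \ref{thm:cluster}, and Section \ref{sec:lower} proves Theorem \ref{thm:tail} and Corollary \ref{cor:G}.

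\section{Coupling Construction}\label{sec:coupling}

\subsection{Clocks and marks}
A \emph{clock system} is a family of independent rate one Poisson processes indexed by $\ZZ_L$, extended periodically to $\ZZ$. We call their points \emph{rings}. Take independent systems $\Pi^0,\dots,\Pi^n$, and let $\Pi^0$ flip the hills. The \emph{$i$-th system} consists of the rings of $\Pi^0$ at current hills and the rings of $\Pi^i$ at all other sites. Its intensities are constant, so it is again a clock system, and each of these $n$ systems generates the same surface.

Slider $i$ steps downhill when it is on a slope and the $i$-th system rings at its site. It also has three independent \emph{private clocks}: one of rate $\gamma-1$ for additional steps on slopes, and two of rate $\kappa$ for leaving a hill to the left and to the right. This gives the required dynamics.

An \emph{up mark} $R$ is a distinguished up edge and a \emph{down mark} $S$ is a distinguished down edge. Marks are driven by a clock system that generates the surface. A ring at $x$ has the following effect.
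\begin{enumerate}
\item If $x$ is a hill, an up mark at $x-\frac12$ moves to $x+\frac12$ and a down mark at $x+\frac12$ moves to $x-\frac12$.
\item If both edges at $x$ are up, an up mark at $x+\frac12$ moves to $x-\frac12$.
\item If both edges at $x$ are down, a down mark at $x-\frac12$ moves to $x+\frac12$.
\end{enumerate}

\begin{lemma}\label{lem:order}
Each of the following relations between lifted positions, once true, remains true.
\begin{enumerate}
\item[(a)] $X^i<R$, if rule 2 uses the $i$-th system; and $S<X^i$, if rule 3 uses the $i$-th system.
\item[(b)] $Q<R$, $S<Q$ and $S<R$, whichever systems are used.
\item[(c)] The weak order of two marks of the same kind driven by the same system.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $X^i=R-\frac12$. The slider cannot step right, since that step is uphill. The mark steps left only when the $i$-th system rings at $X^i$ and both edges there are up, and then the slider steps left as well. This and its mirror image prove (a).

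If $Q=R-\frac12$, then $R$ cannot step left because the preceding edge is down, and $Q$ steps right only through a flip that also moves $R$. The relation $S<Q$ is symmetric. Flips can only increase a positive difference $R-S$, and rules 2 and 3 never move a mark onto an edge of the opposite kind. This proves (b). Finally, two adjacent marks of the same kind cannot be exchanged by any of the rules, and marks that meet move together.
\end{proof}

Give slider $i$ a down mark $S^i$ and an up mark $R^i$, driven by the $i$-th system. Its \emph{arc} runs rightwards from $S^i$ to $R^i$ and has length $A^i\in\{1,\dots,L-1\}$. A \emph{winding} is a flip of a hill whose two edges are $R^i$ and $S^i$. It changes $A^i$ from $L-1$ to $1$. By Lemma \ref{lem:order}, $X^i$ and $Q$ can leave the arc only at a winding.

Start with all sliders at $Q$ and all marks on the two edges at $Q$, and let time tend to infinity. We use the limit as the stationary law of the enlarged chain. Given the evolution of the surface, the triples $(X^i,S^i,R^i)$ are iid. So if $\cla^i$ is an event defined by the same condition on $(h,Q,X^i,S^i,R^i)$ for each $i$, Jensen's inequality gives, at every time and hence in the limit,
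\begin{equation}\label{eq:jensen}
\PP(\cla^1\cap\dots\cap\cla^k\mid h,Q)\ge\PP(\cla^1\mid h,Q)^k .
\end{equation}

\subsection{Stationary laws}
Identify a word $u$ in the letters $\pm$ with its lattice path. Let $\wt u$ be the number of paths with the same endpoints that stay weakly below $u$. This weight is unchanged by adding a letter $-$ in front or a letter $+$ at the end. It does not decrease when a valley is raised to a hill, and $\wt{{+}u{-}}\ge\wt u$.

We use the following result of \cite{DJLS}, in the form given in \cite{Angel}. For the TASEP on a ring with at least one second class particle, write $+$ for first class particles and $-$ for holes. Then the stationary probability of a configuration is proportional to the product of the weights of the words between consecutive second class particles.

The two edges at $Q$, contracted to a single site, move as one second class particle \cite{FP}. Rules 1--3 show that $S^i,R^i$, with their kinds forgotten, move as two second class particles among the unmarked edges. In both cases the remaining $L-2$ edges contain $N-1$ letters $+$. By the cycle lemma, the total weights of one word, and of an ordered pair of words, with this content are
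\begin{equation}\label{eq:Z}
Z_1=\frac1{L-1}\binom{L-1}{N-1}\binom{L-1}{N},\qquad Z_2=\frac2L\binom{L}{N-1}\binom{L}{N+1}.
\end{equation}
Let $u_x$ be the word from site $x+1$ to site $x+L-1$. Then
\begin{equation}\label{eq:adj}
\PP(Q=x,\ u_x=u)=\frac{\wt u}{LZ_1},\qquad
\PP\big(\{S^i,R^i\}=\{x\pm\tfrac12\},\ u_x=u\big)=p_L\frac{\wt u}{LZ_1},
\end{equation}
where $p_L=2Z_1/Z_2=\frac{(N+1)(L-N+1)}{L(L-1)}\ge\rho(1-\rho)$.

Deleting the particle at $R^i$, or adding one at $S^i$, gives a TASEP with $N-1$ or $N+1$ particles. With $k$ particles the mean total jump rate is $k(L-k)/(L-1)$. Taking differences, $R^i$ and $S^i$ have mean speeds $(L-2N+1)/(L-1)$ and $(L-2N-1)/(L-1)$. The lifted difference $R^i-S^i$ equals $A^i$ plus $L$ times the number of windings. Therefore
\begin{equation}\label{eq:wind}
\text{rate of windings}=\PP(A^i=L-1)=\frac{2}{L(L-1)} .
\end{equation}

A \emph{cap} is a pair consisting of an up mark $R$ and a down mark $S$ with $R<S<R+L$, driven by one clock system. Its \emph{width} $g=S-R$ is the number of sites in $(R,S)$. The cap \emph{dies} when $g=1$ and its single site rings. Let $\mu$ be the law of a surface with a cap in which $R=-\frac12$, and the words $w$ inside and $u$ outside the marks have probability $\wt w\wt u/Z_2$. This is the stationary law of two labelled second class particles seen from the first. In particular, the stationary configuration read from $R^i$ has law at most $2\mu$.

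\subsection{Variational formula}
Consider space-time paths that move forward in time, make finitely many nearest-neighbor jumps and touch no ring. Let $D_{s,t}(y,v)$ be the least number of jumps of such a path from $(y,s)$ to $(v,t)$. A ring at $x$ replaces $h(x)$ by $\max\{h(x-1),h(x+1)\}-1$. This operation commutes with maxima, which gives the standard formula (cf.\ \cite{Sep})
\begin{equation}\label{eq:var}
h_t(v)=\max_y\,[h_s(y)-D_{s,t}(y,v)] .
\end{equation}
It holds for every initial function with increments $\pm1$. We call the maximizers in \eqref{eq:var} the \emph{ancestors} of $(v,t)$ at time $s$.

Given a cap at time $s$, let $h'_s=h_s-2\cdot\one_{(R_s,S_s)}$ evolve with the same clocks. Checking rules 1--3 shows that $h_t-h'_t=2\cdot\one_{(R_t,S_t)}$ until the cap dies, and that $h'_t=h_t$ afterwards. Hence
\begin{equation}\label{eq:cap}
\text{the cap is alive at $t$ and contains $v$}\iff\text{all ancestors of $(v,t)$ lie in }(R_s,S_s).
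\end{equation}
We may instead lower $h_s$ on $(R_s,S_s)+L\ZZ$. This gives two TASEPs on the ring that differ in two places. They \emph{coalesce} at the first ring between two adjacent marks. At that time either the cap dies and $h'=h$, or the cap \emph{fills the ring}, meaning $g=L-1$, and $h'=h-2$.

Finally, fix a terminal time $T$ and an independent uniform surface $a_T$. Define the \emph{ceiling} by
\[
a_s(y)=\min_v\,[a_T(v)+D_{s,T}(y,v)],\qquad s\le T .
\]
The same formula holds with $T$ replaced by any $t\in[s,T]$. As $s$ decreases, valleys of $a_s$ flip up at rate one. So $a_s$ is uniform, and it is independent of everything up to time $s$. By \eqref{eq:var},
\begin{equation}\label{eq:dual}
\max_y\,[h_s(y)-a_s(y)]\quad\text{does not depend on }s .
\end{equation}

\section{Estimates for Ordered Paths}\label{sec:paths}
Call a function $f$ \emph{$(\ell,M)$-regular at $x$} if
\[
|f(x+y)-f(x)-my|\le M\big(\sqrt\ell+|y|/\sqrt\ell\big)\quad\text{for all }y\in\ZZ .
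\]
A random walk with steps $\pm1$ of mean $m$ fails to be regular with probability at most $Ce^{-cM}$. The same holds for a uniform surface when $\ell\le L$, since each half of a period has bounded density with respect to such a walk.

Under $\mu$, let $a$ be an independent uniform surface. Let $\clm_\lambda$ be the event that the maximum of $h-a$ over the sites within distance $\lambda$ of the sites of the cap is attained in the cap.

\begin{lemma}\label{lem:mu}
The following bounds hold.
\begin{enumerate}
\item[(a)] $\mu(g=k)\le Ck^{-3/2}$ for $1\le k\le L/2$.
\item[(b)] $\mu(g=k,\ h\text{ is not $(\ell,M)$-regular at }0)\le Ck^{-3/2}e^{-cM}$ for $1\le k\le\ell\le L/4$.
\item[(c)] $\mu(g\le r,\ \clm_\lambda)\le C\sqrt r/\lambda$ for $0<r\le L/8$ and $4\le\lambda\le L/8$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pbf$ be the law of independent walks with iid steps $\pm1$ of mean $m$. We represent the weight of a word by a second path $b$ below its path $h$, and put $\Delta=(h-b)/2$. By \eqref{eq:Z} and Stirling's formula, the pairs counted by $Z_2$ have total $\Pbf$-mass of order $L^{-2}$. Thus the $\mu$-probability of an event on $\{g=k\}$ is at most $CL^2$ times the $\Pbf$-probability that it occurs together with the following constraints: on each of two words, of lengths $k-1$ and $L-k-1$, $\Delta$ stays nonnegative and ends at $0$; and the total number of letters $+$ is $N-1$.

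The cycle lemma and the local limit theorem give, for $\Delta$ started at $i\ge0$,
\begin{equation}\label{eq:ballot}
\Pbf_i(\Delta\ge0\text{ on }[0,j],\ \Delta_j=0)\le C(i+1)(j+1)^{-3/2}.
\end{equation}
If the number of letters $+$ is also prescribed, the bound becomes $C(i+1)(j+1)^{-2}$. Applying the first bound to the inner word and the second to the outer word proves (a).

For (b), apply the same bounds to the second half of a word. This shows that, apart from the factor in (a), the first half has bounded density with respect to the Doob transform $\Pbf^\uparrow$, whose density over $j$ steps is $(\Delta_j+1)\one\{\Delta\ge0\text{ on }[0,j]\}$. The same applies to the second half read backwards. Under $\Pbf^\uparrow$, both $\Delta_i$ and $h(i)-mi$ have drift $2\rho(1-\rho)/(\Delta_i+1)$, so they differ by a martingale with bounded steps. By considering the last visit of $\Delta$ to $[0,\sqrt j\,]$, we see that $\max_{i\le j}\Delta_i$ is at most $C\sqrt j$ plus the oscillation of the martingale part of $\Delta$. Azuma's inequality gives
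\begin{equation}\label{eq:doob}
\Pbf^\uparrow\Big(\max_{i\le j}|h(i)-mi|\ge x\sqrt j\Big)\le Ce^{-cx^2}.
\end{equation}
Use this for both halves of the inner word, and for both halves of the outer word at the scales $j=\ell,2\ell,4\ell,\dots$. Periodicity then gives (b).

For (c), at most $L/2$ steps of $a$ are involved, so we may take them iid at the cost of a constant factor. Let $O$ be the oscillation of $h-a$ on $\{-1,\dots,k\}$, and condition on the steps in this interval. Split the outer word into three nearly equal parts. On the first part $\Delta$ stays nonnegative, and on $\clm_\lambda$ the walk $h-a$ rises by at most $O$ during its first $\lfloor\lambda\rfloor-1$ steps. Given $h$, the first event has a probability that is increasing in the steps of $h$, and the second has a probability that is decreasing in them. By Harris's inequality, both occur with probability at most $CL^{-1/2}(O+1)\lambda^{-1/2}$. The same bound holds for the last part read backwards. In the middle part, the numbers of letters $+$ of both $h$ and $b$ are then prescribed, which has probability at most $C/L$. So the outer word contributes at most $CL^{-2}(O+1)^2/\lambda$.

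By \eqref{eq:ballot} and \eqref{eq:doob}, the expectation of $(O+1)^2$ on the constraint for the inner word is at most $Ck\cdot k^{-3/2}$. Summing over $k\le r$ proves (c).
\end{proof}

Let $\sigma$ be the law of a surface with a cap such that
\[
(h(-2),\dots,h(2))=(0,-1,0,-1,0),\qquad (R,S)=(-\tfrac12,\tfrac12),
\]
and the word $u'$ from site $2$ to site $L-2$ has probability proportional to $\wt{u'}$. The normalizing constant is $Z_1$ with $(L,N)$ replaced by $(L-2,N-1)$, and is comparable to $Z_1$ and $Z_2$. Since $\wt{u'}\le\wt{{+}u'{-}}$,
\begin{equation}\label{eq:sigma}
\sigma\le C\mu(\,\cdot\,;\,g=1).
\end{equation}

\begin{lemma}\label{lem:three}
Let $h\sim\sigma$ and let $a$ be an independent uniform surface. For $C\le\ell\le L/10$, the site $0$ is the unique maximizer of $h-a$ on $[-\ell,\ell]$ with probability at least $c\ell^{-2}$.
\end{lemma}
\begin{proof}
We use \cite[Theorem 1]{DW} in the following form. Three independent copies of a walk with bounded nondegenerate steps, started in strict order, keep this order for $\ell$ steps with probability asymptotic to a positive multiple of $\ell^{-3/2}$. Conditionally on this, the centered endpoints divided by $\sqrt\ell$ converge to a law with positive density on the set of ordered triples.

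We may assume $\ell$ is an integer. After shifting the starting points, it follows that the following event has $\Pbf$-probability at least $c\ell^{-3/2}$: three walks from a common point satisfy $b\le h\le a$ for $\ell$ steps, they end within $C\sqrt\ell$ of their mean, and $\Delta_\ell\in[\sqrt\ell,2\sqrt\ell\,]$.

Impose this event on the increments to the right of site $2$ and, reading backwards, to the left of site $-2$. Require also that $a(x)=a(0)+|x|$ for $|x|\le2$. Then $0$ is the unique maximizer. By the local limit theorem, on this event the law of the relevant steps of $a$ has density at least $c$ with respect to $\Pbf$.

It remains to complete $(h,b)$ over the middle $k=L-4-2\ell$ edges. Here $\Delta$ must stay nonnegative and go from $i_1$ to $i_2$, both in $[\sqrt\ell,2\sqrt\ell\,]$, and $h$ must have a prescribed number $j=\rho k+O(\sqrt\ell)$ of letters $+$. By reflection, the number of completions is
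\[
\binom kj\binom k{j+i_1-i_2}-\binom k{j-i_2-1}\binom k{j+i_1+1}.
\]
The ratio of the second product to the first is at most
\[
\prod_{e=0}^{i_2}\frac{j-e}{j+i_1+1-e}\le(1-i_1/L)^{i_2}\le \exp(-\ell/L).
\]
So the completions have $\Pbf$-mass at least $cL^{-1}\cdot\ell/L$. The pairs that normalize $\sigma$ have mass of order $L^{-2}$. The required probability is therefore at least $c(\ell^{-3/2})^2\ell=c\ell^{-2}$.
\end{proof}

\section{Clustering - Upper Bound}\label{sec:upper}

\subsection{Approach}
If a slider and the tagged valley both lie in the slider's arc, their distance is at most the length of the arc. They are expelled only by windings, which occur at rate of order $L^{-2}$. We show that they return in time $O(L^{3/2})$, and then that the arc is short.

We use two results of Schmid and Sly \cite[Theorems 1.1 and 1.2]{SS}. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for large $L$ and $t_\varepsilon=C_\varepsilon L^{3/2}$, the following hold.
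\begin{enumerate}
\item[(S1)] From any initial state, the TASEP on the ring at time $t_\varepsilon$ is within $\varepsilon$ of the uniform law in total variation.
\item[(S2)] Two such processes with $N$ particles and common clocks, which initially differ in two places, coalesce by time $t_\varepsilon$ with probability at least $1-\varepsilon$.
\end{enumerate}
In this section we drop the index $i$.

\subsection{Returning to the arc}
\begin{proposition}\label{prop:in}
The probability that $X$ or $Q$ lies outside the arc is at most $CL^{-1/2}$.
\end{proposition}
\begin{proof}
We first show that, from any state, $X$ visits the arc within time $CL^{3/2}$ with probability at least $c$. Let $s=t_\varepsilon+1$, and take a ceiling with terminal time $s+t_\varepsilon$.

For independent uniform $h$ and $a$, the function $h-a$ has a unique maximizer $x^*$ modulo $L$ with probability
\[
LZ_1\binom LN^{-2}=\frac{N(L-N)}{L(L-1)}\ge c .
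\]
Indeed, $x^*$ must be a hill of $h$ and a valley of $a$, and the remaining words must be ordered. The time reversal of the stationary TASEP is the TASEP in the opposite direction. So in stationarity, given $h_s$ and $a_s$, the site $x^*$ was a hill throughout $[s-1,s]$ with probability at least $e^{-2}$. A slider cannot step onto a hill, and it leaves one at rate $2\kappa$. By (S1), with probability at least $c_0-\varepsilon$ there is a unique maximizer $x^*$ of $h_s-a_s$ and $X_s\ne x^*$. Here $c_0>0$ does not depend on $\varepsilon$.

At time $s$, cut the ring at the sites $X$, $R-\frac12$ and $S+\frac12$. The last two are not hills. In each resulting interval that has a hill in its interior, form a cap $(R^\circ,S^\circ)$ from the first up edge and the last down edge. There are at most three such caps. For each of them, suitable lifts satisfy
\begin{equation}\label{eq:outside}
S^\circ<X<R^\circ+L,\qquad S^\circ\le S<R^\circ+L,\qquad S^\circ<R\le R^\circ+L,
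\end{equation}
and these relations persist by Lemma \ref{lem:order}. By (S2), with probability at least $1-3\varepsilon$ all the associated periodically lowered surfaces $h'$ coalesce with $h$ by time $s+t_\varepsilon$.

Suppose both events occur. One cap contains $x^*$, and for it $\max(h'_s-a_s)<\max(h_s-a_s)$. By \eqref{eq:dual}, $h'\neq h$ at the terminal time, so this cap fills the ring. At that moment \eqref{eq:outside} forces $S=X-\frac12$ and $R=X+\frac12$. Taking $\varepsilon=c_0/8$ proves the claim.

By the Markov property, from any state $X$ avoids the arc for a time $t$ with probability at most $Ce^{-ct/L^{3/2}}$. If $X$ is outside the arc, then it has been outside since some earlier winding. By \eqref{eq:wind}, this has probability at most $CL^{-2}\int_0^\infty e^{-ct/L^{3/2}}dt\le CL^{-1/2}$. The same proof applies to $Q$, which is never on a hill.
\end{proof}

\begin{proposition}\label{prop:arc}
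For all $r\ge1$, $\PP(A\ge r)\le Cr^{-1/2}$.
\end{proposition}
\begin{proof}
It suffices to consider $r\le L/8$. By Lemma \ref{lem:mu}(a), the probability that both $A$ and $L-A$ are at least $r$ is at most $Cr^{-1/2}$. It remains to bound $p=\PP(L-A\le L/8)$.

The complement of the arc is a cap of width $L-A$. By (S2), given the present state, its periodically lowered surface coalesces with $h$ by time $t_{1/2}$ with probability at least $\frac12$. If the cap dies, a winding occurs. If it fills the ring, then \eqref{eq:dual}, with terminal time $t_{1/2}$, shows that the maximum of $h_0-a_0$ is attained in the cap. Hence, by \eqref{eq:wind} and Lemma \ref{lem:mu}(c),
\[
\frac p2\le\frac{2t_{1/2}}{L(L-1)}+2\mu\big(g\le L/8,\ \clm_{L/8}\big)\le CL^{-1/2}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:cluster}}
The first bound follows from Propositions \ref{prop:in} and \ref{prop:arc}. By \eqref{eq:adj} and \eqref{eq:wind}, $\PP(A=1)\ge\rho(1-\rho)-CL^{-2}$. When $A=1$ the arc contains a single site, so Proposition \ref{prop:in} gives $\PP(X^1=Q)\ge\rho(1-\rho)-CL^{-1/2}$. The bound for general $k$ follows from \eqref{eq:jensen} and Jensen's inequality. \hfill\qedsymbol

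\section{Clustering - Lower Bound}\label{sec:lower}

\subsection{Approach}
Two sliders on opposite sides of a suitably driven cap stay separated for as long as the cap lives. A cap that contains the maximizer of $h-a$ over a window of size $\ell$ cannot die before information arrives from outside the window, which takes a time of order $\ell^{3/2}$. By Lemma \ref{lem:three}, a new cap has this property with probability at least $c\ell^{-2}$.

The probability that information arrives early is small, but it does not tend to zero with $\ell$, so it cannot simply be subtracted. We instead bound the loss separately at each time scale, using the fact that the occupation measure of the cap is dominated by $\mu$. We then show that sliders are placed on opposite sides of new caps at a positive rate.

\subsection{Speed of propagation}
We first compare periodic clocks with clocks that are independent over all of $\ZZ$. The next lemma is an analogue of the comparison between percolation on a graph and on its quotient \cite{BS}.

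\begin{lemma}\label{lem:cover}
Let $f$ be a surface, $J\subset\ZZ$, $v\in\ZZ$ and $k\in\mathbb R$. The event
\[
\max_{y\in J}\,[f(y)-D_{0,\tau}(y,v)]\ge k
\]
is no more likely for periodic clocks than for independent clocks on $\ZZ$.
\end{lemma}
\begin{proof}
Since $D_{0,\tau}(y,v)\ge|y-v|$ and the mean slope of $f$ lies in $(-1,1)$, the event depends on finitely many clocks. Let $\phi(s)$ be its probability when the clocks are periodic before time $s$ and independent afterwards. Let $V$ be the set of sites visited at time $s$ by paths that realize the event. An extra ring at $(x,s)$ destroys the event exactly when $V=\{x\}$. Extra rings at all of $x+L\ZZ$ destroy it exactly when $\emptyset\ne V\subset x+L\ZZ$. By Russo's formula for Poisson processes,
\[
\phi'(s)=\PP(|V|=1)-\PP(V\text{ is nonempty and lies in one residue class})\le0. \qedhere
\]
\end{proof}

Let $H$ be the surface of the stationary TASEP on $\ZZ$ with mean slope $m'$ and $H_0(0)=0$. Put $\bar H(x,t)=H_t(x)-m'x+t(1-m'^2)/2$. We use the known tail bound along the characteristic,
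\begin{equation}\label{eq:tail}
\PP\big(|\bar H(\lfloor-m't\rfloor,t)|\ge x(1+t)^{1/3}\big)\le Ce^{-cx},\qquad x,t\ge0,
\end{equation}
which holds uniformly for $m'$ in compact subsets of $(-1,1)$; see \cite{BFP,LS}. By stationarity and Hoeffding's inequality, the increment of $\bar H$ over a displacement $(x,t)$ then has exponential tails on the scale $1+|x+m't|^{1/2}+|t|^{1/3}$. Dyadic chaining gives
\begin{equation}\label{eq:chain}
\PP\Big(\sup\big\{|\bar H(x,t)|:\ t\le\ell^{3/2},\ |x+m't|\le5\ell\big\}>M\sqrt\ell\Big)\le Ce^{-cM}.
\end{equation}
We localize ancestors by comparison with stationary processes of nearby densities, in the manner of \cite{BCS}.

\begin{lemma}\label{lem:loc}
There is $\theta_0>0$ such that the following holds for $\ell\le L/10$, $\ell^{-1/2}\le\theta\le\theta_0$ and $\tau\le\theta\ell^{3/2}$. Put $M=\theta^{-1/12}$, and let the surface $f$ be $(\ell,M)$-regular at $0$. For periodic clocks, with probability at least $1-Ce^{-cM}$, for all $v$ with $|v+m\tau|\le2\ell$, every maximizer $y$ of $f(y)-D_{0,\tau}(y,v)$ satisfies
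\[
|y-v-m\tau|\le\ell\theta^{1/3}/5 .
\]
\end{lemma}
\begin{proof}
Put $\zeta=\ell\theta^{1/3}/10$. We prove the bound $\zeta$ for one fixed $v$ with $|v+m\tau|\le3\ell$. This suffices. Optimal paths that cross can be exchanged, so the maximizers for a site lie between the extreme maximizers for any two sites that enclose it. We may therefore take a union bound over a grid of $C\theta^{-1/3}$ sites with spacing at most $\zeta$.

The periodic clocks in $P=\{(x,s):s\le\tau,\ |x+ms|\le4\ell\}$ are independent. Extend them to independent clocks on $\ZZ$. Let $\delta=(\theta\ell)^{-1/2}\le\ell^{-1/4}$, and use the extended clocks to run stationary surfaces $H^0,H^+,H^-$ with slopes $m$, $m+\delta$, $m-\delta$. Note that $\delta\tau\le\ell$ and $\delta^2\tau\le\sqrt\ell$. By \eqref{eq:chain}, outside an event of probability $Ce^{-cM}$, the three centered fields are bounded by $M\sqrt\ell$ on $P$, and $|\bar H^\pm(y,0)|\le M(\sqrt\ell+|y|/\sqrt\ell)$ for all $y$. We work on this event.

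For a path from $(y,s)$ to $(v,\tau)$, put $z=y-v-m(\tau-s)$. Define its \emph{cost} as its number of jumps minus $m(y-v)+(\tau-s)(1-m^2)/2$. By \eqref{eq:var} for $H^\pm$,
\begin{equation}\label{eq:cost}
\text{cost}\ \ge\ \pm\delta z-\tfrac12\sqrt\ell+\bar H^\pm(y,s)-\bar H^\pm(v,\tau).
\end{equation}
Up to a constant independent of the path, our problem is to maximize $\bar f(y)-\text{cost}$ over paths from time $0$, where $\bar f(y)=f(y)-f(0)-my$.

Follow backwards an optimal path for $H^0_\tau(v)$. From any of its points $(y,s)\in P$, the remaining cost equals $\bar H^0(y,s)-\bar H^0(v,\tau)\le2M\sqrt\ell$. So \eqref{eq:cost} gives $|z|\le5M\sqrt\ell/\delta\le\ell/2$ when $\theta_0$ is small. The path therefore never leaves $P$, and is admissible for the periodic clocks. It follows that the periodic maximum is at least $-7M\sqrt\ell$.

For the independent clocks, \eqref{eq:cost} and regularity show that every path from time $0$ with $|z|>\zeta$ satisfies
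\[
\bar f(y)-\text{cost}\le10M\sqrt\ell-\big(\delta-2M/\sqrt\ell\big)|z|\le\big(10M-\theta^{-1/6}/20\big)\sqrt\ell<-7M\sqrt\ell ,
\]
again for small $\theta_0$. By Lemma \ref{lem:cover}, the last bound also holds for all such paths under the periodic clocks, with probability at least $1-Ce^{-cM}$. These paths are then not optimal.
\end{proof}

\subsection{Survival of a cap}
Let $\PP_\sigma$ be the law of a surface and cap started from $\sigma$. Let $g_t$ be the width at time $t$, with $g_t=0$ after the cap dies. In the stationary system of two labelled second class particles, rings at the single site between the first and the second occur with intensity measure $\mu(\cdot\,;g=1)$. Decomposing according to the last such ring and using \eqref{eq:sigma}, we get
\begin{equation}\label{eq:occ}
\int_0^\infty\PP_\sigma\big(g_t>0,\ \text{the state at time $t$, seen from $R_t$, lies in }\cdot\ \big)\,dt\le C\mu(\cdot).
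\end{equation}

\begin{proposition}\label{prop:surv}
For $1\le r\le cL$ there is $T\le L^{3/2}$ such that $\int_0^T\PP_\sigma(g_t\ge r)\,dt\ge cr^{-1/2}$.
\end{proposition}
\begin{proof}
Let $\theta_1\le\min(\theta_0,1/64)$ be a small constant, to be chosen below. Let $\ell\le L/10$ be large, put $T=\theta_1\ell^{3/2}$, and take a ceiling with terminal time $T$. For $t\le T$ put
\[
\theta_t=t\ell^{-3/2},\qquad\Lambda_t=\ell\theta_t^{1/3}\le\ell/4,\qquad I_t=\{x:|x+mt|\le\ell-\Lambda_t\}.
\]
Let $E_t$ be the event that the cap is alive at time $t$, that all its sites satisfy $|x+mt|\le\Lambda_t$, and that it contains every maximizer of $h_t-a_t$ on $I_t$. On $E_t$ the event $\clm_{\ell/2}$ holds at time $t$. Write $q(t)=\PP_\sigma(E_t)$. Lemma \ref{lem:three} gives $q(0)\ge2c_1\ell^{-2}$ for some $c_1>0$.

\emph{Step 1: propagation.} Let $\ell\le t\le T$ and $0\le s\le t/2$, so that $\Lambda_t-\Lambda_s\ge\Lambda_t/5$. Let $\Gamma_{s,t}$ be the event that $|(y+ms)-(v+mt)|\le\Lambda_t/5$ in each of the following cases:
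\begin{itemize}
\item $|v+mt|\le\ell$ and $y$ is an ancestor of $(v,t)$ at time $s$;
\item $|y+ms|\le\ell$ and $v$ minimizes $a_t(v)+D_{s,t}(y,v)$.
\end{itemize}
We claim that $E_s\cap\Gamma_{s,t}\subset E_t$.

Let $y^*$ maximize $h_s-a_s$ on $I_s$, with value $\beta$, and let $v^*$ be a minimizer for $y^*$ as in the second case. Then $|v^*+mt|\le\Lambda_t$, so $v^*\in I_t$, and
\[
h_t(v^*)-a_t(v^*)\ge h_s(y^*)-D_{s,t}(y^*,v^*)-a_t(v^*)=\beta .
\]
Suppose $v\in I_t$ is not contained in a living cap at time $t$. By \eqref{eq:cap} it has an ancestor $y\notin(R_s,S_s)$, and $y\in I_s$ by the first case. Hence
\[
h_t(v)-a_t(v)=h_s(y)-D_{s,t}(y,v)-a_t(v)\le h_s(y)-a_s(y)<\beta .
\]
So the cap is alive and contains $v^*$ and all maximizers on $I_t$. By \eqref{eq:cap}, any of its sites with $|v+mt|\le\ell$ satisfies $|v+mt|\le\Lambda_s+\Lambda_t/5\le\Lambda_t$. Since the cap is an interval containing $v^*$, this holds for all its sites. The claim follows.

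\emph{Step 2: the loss at one scale.} Put $\theta=\theta_t$ and $M=\theta^{-1/12}$. Condition on the past at time $s$. Suppose that the cap lies within distance $\ell$ of $-ms$ and that $h_s$ is $(\ell,M)$-regular at $R_s+\frac12$. Then $\Gamma_{s,t}$ fails with probability at most $Ce^{-cM}$. For the first case this is Lemma \ref{lem:loc}. For the second, apply that lemma after reversing space and time, with $f(y)=-a_t(-y)$. This surface is uniform and independent of the clocks up to time $t$, so it is regular at the required site with probability at least $1-Ce^{-cM}$.

For $t\in[\ell,4\ell]$ we take $s=0$. Here $M\ge c\ell^{1/24}$, so \eqref{eq:sigma} and Lemma \ref{lem:mu}(b) give
\begin{equation}\label{eq:base}
q(t)\ge q(0)-Ce^{-cM}\ge c_1\ell^{-2}.
\end{equation}
For $t>4\ell$ we integrate over $s\in[t/4,t/2]$ and use \eqref{eq:occ}. On $\{g_s\le\theta^4\ell\}$ we bound the probability of $E_s$ by Lemma \ref{lem:mu}(c), recalling that $a_s$ is uniform and independent of the past. On $\{\theta^4\ell<g_s\le\ell\}$ we bound the probability that $\Gamma_{s,t}$ fails, using Lemma \ref{lem:mu}(a) and (b). This gives
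\[
\int_{t/4}^{t/2}\PP_\sigma(E_s\setminus E_t)\,ds\le C\frac{(\theta^4\ell)^{1/2}}{\ell}+C\frac{e^{-cM}}{(\theta^4\ell)^{1/2}}\le C\theta^2\ell^{-1/2}.
\]
Consequently, for a constant $C_1$ independent of $\theta_1$,
\begin{equation}\label{eq:rec}
q(t)\ge\frac4t\int_{t/4}^{t/2}q(s)\,ds-C_1\theta_t\ell^{-2}.
\end{equation}

\emph{Step 3: conclusion.} Since $\theta_s\le\theta_t/2$ in \eqref{eq:rec}, induction from \eqref{eq:base} shows that
\[
q(t)\ge(c_1-2C_1\theta_t)\ell^{-2},\qquad \ell\le t\le T.
\]
Choose $\theta_1\le c_1/(4C_1)$. By \eqref{eq:occ} and Lemma \ref{lem:mu}(c),
\[
\int_0^T\PP_\sigma(g_t\ge r)\,dt\ge\int_{T/2}^Tq(t)\,dt-\frac{C\sqrt r}{\ell}\ge\frac{c_1\theta_1}{4\sqrt\ell}-\frac{C\sqrt r}{\ell}.
\]
The result follows on taking $\ell$ to be a sufficiently large constant multiple of $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}
The upper bound follows from Theorem \ref{thm:cluster} and the triangle inequality. For the lower bound, take $T$ from Proposition \ref{prop:surv} and run the stationary process on $[-T-1,0]$. Let $W$ be the total number of windings of the marks of sliders $1$ and $2$ in this interval. By \eqref{eq:wind}, $\EE W\le CL^{-1/2}$.

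\emph{Step 1: creating a cap.} For $t\in[0,T]$ put $s=-t-1$. Say that a \emph{fork} occurs at $(x,s)$ if the following hold.
\begin{itemize}
\item At time $s$ the sites $x\pm1$ are hills, so that $x$ is a valley.
\item During $(s,s+1]$, the only rings of the first and second systems at the sites $x-2,\dots,x+2$ are the two that flip these hills, and both occur before $s+\frac12$.
\end{itemize}
Then $x$ is a hill at time $s+1$. Start a cap on its two edges. Drive it by the second system at sites with two down edges, and by the first system elsewhere. These rings again form a clock system that generates the surface. Let $F_t(x)$ be the event that a fork occurs at $(x,s)$ and that this cap is alive at time $0$ with width at least $r$. When $x$ is a valley at time $s$, the conditional probability of $F_t(x)$ given the past is a function $\psi_t(u_x)$ of the outer word.

The first condition for a fork says that $u_x={-}u'{+}$, and this word has weight $\wt{u'}$. The second condition then has a fixed positive probability. Given this condition, $u'$ evolves for unit time as a TASEP on a segment with closed ends. Raising a valley does not decrease the weight, and a word has at most one more hill than it has valleys. So the forward generator of this TASEP, applied to the measure $\wt\cdot$, is at least $-\wt\cdot$. After unit time the measure is therefore at least $e^{-1}\wt\cdot$. By \eqref{eq:adj} and Proposition \ref{prop:surv},
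\begin{equation}\label{eq:B}
B:=\int_0^T\EE\,\psi_t(u_Q)\,dt\ge c\int_0^T\PP_\sigma(g_t\ge r)\,dt\ge cr^{-1/2}.
\end{equation}

\emph{Step 2: counting forks.} Call $t$ \emph{successful} if, at time $s=-t-1$, the marks $S^1,R^1$ are the two edges of a valley $x$, and $F_t(x)$ occurs. The fork moves these marks to $x\mp\frac32$. By Lemma \ref{lem:order}(b) they then enclose the new cap, so the lifted difference $R^1-S^1$ is at least $3$ throughout $[s+1,0]$. Hence a winding must occur between any two successful times that differ by at least one.

Fix $\alpha\in[0,1)$ and consider the times $t\in(\alpha+\ZZ)\cap[0,T]$. At most $1+W$ of them are successful. If $t$ is successful and $x\ne Q_s$, then $Q$ is outside the first arc at time $s$. So the number of such $t$ is at most $W$ plus the indicator that $Q$ is outside this arc at time $-T-1$. By Proposition \ref{prop:in}, its mean is at most $CL^{-1/2}$.

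Let $\cla^i$ be the event that $S^i,R^i$ are the two edges at $Q$. By \eqref{eq:adj} and \eqref{eq:wind}, $t$ is successful with probability at least $p_L\EE\psi_t(u_Q)-CL^{-2}$. Summing over $t$ and integrating over $\alpha$, we obtain
\[
\int_0^T\EE[\psi_t(u_Q);\cla^1]\,dt\ge p_LB-CL^{-1/2}\ge p_LB/2,
\]
where the last step holds by \eqref{eq:B} if $r/L$ is small enough. By \eqref{eq:jensen} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:both}
\int_0^T\EE[\psi_t(u_Q);\cla^1\cap\cla^2]\,dt\ge\frac{(p_LB/2)^2}{B}\ge cr^{-1/2}.
\end{equation}

\emph{Step 3: separating the sliders.} Let $U_t$ be the event that all of the following hold.
\begin{itemize}
\item $\cla^1\cap\cla^2$ holds at time $s$, and $F_t(Q_s)$ occurs.
\item In $(s,s+1]$, the only private ring of slider $1$ is one for leaving a hill to the left, and the only private ring of slider $2$ is one for leaving a hill to the right. Both come after $s+\frac12$.
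\end{itemize}
The second condition is independent of the first and has a fixed positive probability. By \eqref{eq:both}, there is an $\alpha$ for which the number $\mathcal N$ of times $t\in(\alpha+\ZZ)\cap[0,T]$ at which $U_t$ occurs has mean at least $cr^{-1/2}$. These times are successful, so $\mathcal N\le\one\{\mathcal N\ge1\}+W$. Thus
\[
\PP(\mathcal N\ge1)\ge cr^{-1/2}-CL^{-1/2}.
\]

By Propositions \ref{prop:in} and \ref{prop:arc}, outside an event of probability $CL^{-1/2}$ we have $W=0$, both sliders lie in their arcs throughout $[-T-1,0]$, and $A^1,A^2\le L/4$ at time $0$. Suppose that this holds and that $U_t$ occurs. Then $X^1_s=X^2_s=Q_s$, and we lift all three to the same site $x$. At time $s+1$ the sliders are at $x-1$ and $x+1$, on opposite sides of the new cap. By the choice of its clocks and Lemma \ref{lem:order}(a), they remain on these sides. Hence $X^2_0-X^1_0\ge r$.

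On the other hand, $X^i$ and $Q$ stay between the lifted marks of slider $i$, so $X^2_0-X^1_0\le A^1+A^2\le L/2$. The distance on the ring is therefore at least $r$, and
\[
\PP\big(\dist(X^1,X^2)\ge r\big)\ge cr^{-1/2}-CL^{-1/2}.
\]
This proves the lower bound when $r/L$ is below a small constant. \hfill\qedsymbol

\subsection{Proof of Corollary \ref{cor:G}}
By rotation invariance, $L\,\EE[n_0^k]=\EE\sum_xn_x^k$. This is at most $L^k$, and by Theorem \ref{thm:cluster} it is at least $(\EE n_Q)^k\ge(cL)^k$. For $0<j<L/2$, exchangeability of the sliders gives
\[
G(j,L)=\tfrac12(L-1)\,\PP\big(\dist(X^1,X^2)=j\big).
\]
With $c,C$ as in Theorem \ref{thm:tail}, choose $K$ so that $CK^{-1/2}\le c/2$. Subtracting the tail bounds at $r$ and at $Kr$ proves the remaining assertion whenever $r\le cL$ and $Kr\le L/2$. \hfill\qedsymbol

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Angel} O. Angel. The stationary measure of a 2-type totally asymmetric exclusion process. \emph{J. Combin. Theory Ser. A}, 113:625--635, 2006.

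\bibitem{BFP} J. Baik, P. L. Ferrari, and S. P\'ech\'e. Convergence of the two-point function of the stationary TASEP. In \emph{Singular Phenomena and Scaling in Mathematical Models}. Springer, 2014.

\bibitem{BCS} M. Bal\'azs, E. Cator, and T. Sepp\"al\"ainen. Cube root fluctuations for the corner growth model associated to the exclusion process. \emph{Electron. J. Probab.}, 11:1094--1132, 2006.

\bibitem{BS} I. Benjamini and O. Schramm. Percolation beyond $\ZZ^d$, many questions and a few answers. \emph{Electron. Commun. Probab.}, 1:71--82, 1996.

\bibitem{BP} T. Bohr and A. Pikovsky. Anomalous diffusion in the Kuramoto--Sivashinsky equation. \emph{Phys. Rev. Lett.}, 70:2892, 1993.

\bibitem{Chin} C.-S. Chin. Passive random walkers and riverlike networks on growing surfaces. \emph{Phys. Rev. E}, 66:021104, 2002.

\bibitem{CKR} G. Conchon-Kerjan, D. Kious, and P.-F. Rodriguez. Sharp threshold for the ballisticity of the random walk on the exclusion process. arXiv:2409.02096.

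\bibitem{CP} G. Conchon-Kerjan and T. Palaniappan. Law of large numbers for a random walk on dynamic environments with drift. arXiv:2605.26869.

\bibitem{DB} D. Das and M. Barma. Particles sliding on a fluctuating surface: phase separation and power laws. \emph{Phys. Rev. Lett.}, 85:1602, 2000.

\bibitem{DZ} S. Das and W. Zhu. Localization of the continuum directed random polymer. arXiv:2203.03607.

\bibitem{DW} D. Denisov and V. Wachtel. Conditional limit theorems for ordered random walks. \emph{Electron. J. Probab.}, 15:292--322, 2010.

\bibitem{DJLS} B. Derrida, S. A. Janowsky, J. L. Lebowitz, and E. R. Speer. Exact solution of the totally asymmetric simple exclusion process: shock profiles. \emph{J. Stat. Phys.}, 73:813--842, 1993.

\bibitem{DK} B. Drossel and M. Kardar. Passive sliders on growing surfaces and advection in Burger's flows. \emph{Phys. Rev. B}, 66:195414, 2002.

\bibitem{DGL} A. Dunlap, Y. Gu, and L. Li. Localization length of the $1+1$ continuum directed random polymer. arXiv:2211.07318.

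\bibitem{FP} P. A. Ferrari and L. P. R. Pimentel. Competition interfaces and second class particles. \emph{Ann. Probab.}, 33:1235--1254, 2005.

\bibitem{GK} Y. Gu and T. Komorowski. Some recent progress on the periodic KPZ equation. arXiv:2408.14174.

\bibitem{HS} F. Huveneers and F. Simenhaus. Random walk driven by the simple exclusion process. \emph{Electron. J. Probab.}, 20, 2015.

\bibitem{LS} B. Landon and P. Sosoe. Tail estimates for the stationary stochastic six vertex model and ASEP. arXiv:2308.16812.

\bibitem{NBM} A. Nagar, M. Barma, and S. N. Majumdar. Passive sliders on fluctuating surfaces: strong-clustering states. \emph{Phys. Rev. Lett.}, 94:240601, 2005.

\bibitem{NMB} A. Nagar, S. N. Majumdar, and M. Barma. Strong clustering of non-interacting, passive sliders driven by a Kardar--Parisi--Zhang surface. arXiv:cond-mat/0510395.

\bibitem{SS} D. Schmid and A. Sly. Mixing times for the TASEP on the circle. arXiv:2203.11896.

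\bibitem{Sep} T. Sepp\"al\"ainen. Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process. \emph{Ann. Probab.}, 27:361--415, 1999.

\bibitem{SB} T. Singha and M. Barma. Clustering, intermittency and scaling for passive particles on fluctuating surfaces. arXiv:1808.10479.

\end{thebibliography}
}

\end{document}
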